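# Undistorted right-angled Artin groups generated by powers of Dehn twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seo proved that powers of the Dehn twists along a suitable collection of $k$ primitive tori generate a right-angled Artin subgroup of $\operatorname{Out}(F)$ once the exponents reach $2(2k+7)(M+I)^2+4$, where $M$ and $I$ are intersection numbers. We show that exponents $M+2I+6$ suffice, which is optimal up to a factor of three and an additive constant. We also show that the subgroup is quasi-isometrically embedded. Both statements hold for splittings over arbitrary maximal cyclic subgroups of any torsion-free hyperbolic group. The main new tool is a lower bound for word length in $\operatorname{Out}(G)$ by a sum of nested twisting numbers. For two transverse splittings of a free group, exponent $4$ suffices in every rank.

## 1. Introduction

Throughout, $G$ is a non-cyclic torsion-free hyperbolic group. The main case is a free group $F$. The group $\operatorname{Out}(G)$ is finitely generated [DG], and $|\psi|$ denotes word length in it.

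A *splitting* is a minimal action of $G$, without inversions, on a simplicial tree $T$ with exactly one orbit of edges, whose edge stabilizers $G_e$ are maximal cyclic subgroups. A *core* of $T$ is a generator of any edge stabilizer. We write $\ell_T$ for translation length. Each splitting has a Dehn twist in $\operatorname{Out}(G)$, defined up to inversion.

Two splittings are *compatible* if they have a common refinement. They are *transverse* if the cores of each are hyperbolic in the other. A family $T_1,\dots,T_k$, with cores $c_a$ and twists $D_a$, is *admissible* if the subgroups $\langle c_a\rangle$ are pairwise non-conjugate and any two members are compatible or transverse. Let $\Gamma$ be the graph on $\{1,\dots,k\}$ whose edges are the compatible pairs, and put

$$M=\max_{a,b}\ell_{T_b}(c_a),\qquad I=\max_{a,b} i(T_a,T_b).$$

Here $i$ is the intersection number, recalled in Section 2. One always has $M\le I$. Integers $n_1,\dots,n_k$ define a homomorphism from the right-angled Artin group,

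$$\Phi\colon A(\Gamma)\to\operatorname{Out}(G),\qquad a\mapsto D_a^{n_a}.$$

### Previous results

The best previous result for arbitrary $k$ is the main theorem of Seo [Seo]. It assumes that $G=F$, that each $T_a$ is dual to an embedded torus with primitive core in the doubled handlebody, and that any two members are transverse or have disjoint tori. Under these assumptions, and with non-conjugate cores, $\Phi$ is injective when

$$|n_a|\ge 2(2k+7)(M+I)^2+4 .$$

For $k=2$, free subgroups were constructed by Clay–Pettet [CP1] and Gültepe [Gül]. Bering [Ber] proved that the $N$-th powers of two linearly growing elements of $\operatorname{Out}(F_r)$ commute or generate a free group, where $N=(48r^2-48r+3)\,|GL_r(\mathbb Z/3)|$.

Cyclic and abelian subgroups of $\operatorname{Out}(F)$ are undistorted, by Alibegović [Ali] and Wigglesworth [Wig]. Taylor [Tay] constructed undistorted right-angled Artin subgroups whose generators are fully irreducible on free factors.

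For mapping class groups, injectivity is due to Koberda [Kob], with effective versions by Seo [Seo2] and Runnels [Run]. Runnels, following Clay–Leininger–Mangahas [CLM], also proves undistortion. That proof uses the annular terms of the Masur–Minsky distance formula, and no such formula is known for $\operatorname{Out}(F)$.

### New results

Call a product $D_{a_1}^{m_1}\cdots D_{a_q}^{m_q}$ *reduced* if between any two factors with the same index $a$ there is a factor whose splitting is transverse to $T_a$.

**Theorem A.** *Let $T_1,\dots,T_k$ be an admissible family of splittings of $G$. If*

$$|n_a|\ge M+2I+6\quad\text{for all }a,$$

*then $\Phi$ is injective and is a quasi-isometric embedding. More precisely, there is $C$, depending only on the family and the word metric, such that every reduced product $\psi=D_{a_1}^{m_1}\cdots D_{a_q}^{m_q}$ with all $|m_s|\ge M+2I+6$ satisfies*

$$\frac1C\sum_s|m_s|-1\ \le\ |\psi|\ \le\ C\sum_s|m_s|. \tag{1}$$

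This improves Seo's theorem in three ways.

- The embedding is quasi-isometric. To our knowledge this is new even for a general transverse pair in $\operatorname{Out}(F)$.
- The threshold is linear instead of quadratic, and it does not depend on $k$.
- The cores need not be primitive, the splittings need not come from tori, and $G$ need not be free.

The lower bound in (1) rests on the next theorem. Let $u,u'$ be hyperbolic in $T$. Say that $u'$ *wraps $p$ times around* $u$ in $T$ if some conjugate of $u'$ does not commute with $u$ and has an axis sharing at least $p\,\ell_T(u)$ edges with the axis of $u$.

**Theorem B.** *Let $T$ be a splitting of $G$, or a Cayley tree if $G$ is free, and let $1\ne c\in G$. There is $K$ with the following property. Let $\psi\in\operatorname{Out}(G)$, let $u_1,\dots,u_m$ be elements that are not proper powers, and let $u_{m+1}$ represent the conjugacy class $\psi(c)$. If $u_{i+1}$ wraps $p_i\ge K$ times around $u_i$ in $T$ for each $i\le m$, then*

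$$p_1+\dots+p_m\le K|\psi| .$$

For free groups, bounds by a single twisting number are due to Alibegović [Ali] and Qing–Rafi [QR]. What is new is that $K$ does not depend on $m$.

**Theorem C.** *Let $T,T'$ be transverse splittings of a free group, with twists $D,D'$. If $|n|,|n'|\ge4$, then $D^n$ and $D'^{\,n'}$ freely generate a free group of rank two.*

For transverse pairs this removes the dependence on the rank from Bering's theorem. His theorem also covers other pairs, which we do not treat.

Section 7 shows that the threshold in Theorem A cannot be lowered to $I$, and that transversality cannot be dropped or made one-sided. We do not determine the best threshold between $I+1$ and $3I+6$.

## 2. Sides, crossings and twists

In $G$, maximal cyclic subgroups are malnormal and quasiconvex, and they are the centralizers of their nontrivial elements.

Finitely many pairwise compatible irreducible trees have a common refinement [GL, Proposition A.17]. So for each clique $Q$ of $\Gamma$ there is a minimal tree $R_Q$ refining the $T_a$, $a\in Q$, in which every edge survives in some $T_a$. The edge groups are non-conjugate, so the edge set of $R_Q$ is the disjoint union of the edge sets of these $T_a$.

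Let $R$ be a splitting or one of the trees $R_Q$. By malnormality, *no nontrivial element fixes two edges of $R$*.

### Sides

For $g\ne1$, let $g^+\in R\cup\partial R$ be the attracting end of $g$ if $g$ is hyperbolic. Otherwise let $g^+$ be the center of its fixed set, which is a vertex or the midpoint of an edge.

Removing the midpoint of an edge $e$ divides $R\cup\partial R$ into two halves. The *side* of $e$ corresponding to a half $\mathfrak h$ is the set $\{g\ne1: g^+\in\mathfrak h\}$. The two sides are nonempty and partition $G\smallsetminus G_e$. Conjugation by $h$ carries the sides of $e$ to those of $he$. An edge *separates* two subsets of $G$ if they are contained in opposite sides of it. Thus $e$ lies on the axis of $g$ exactly when it separates $g$ from $g^{-1}$.

We will use the following observation.

> $(*)$ If $g^+\in\mathfrak h$ and $\xi\in R\cup\partial R$ is not the repelling end of $g$, then $g^j\xi\in\mathfrak h$ for all large $j$.

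For hyperbolic $g$ this is clear. For elliptic $g$, the edges $g^je$ are distinct and equidistant from $g^+$. So the translates of the complement of $\mathfrak h$ by powers of $g$ are disjoint, and $\xi$ lies in at most one of them.

Applying $(*)$ to the midpoint of $e$ shows that an edge of $T_a$ has the same sides in $T_a$ as in $R_Q$.

### Crossings

Edges $e$ of $T$ and $f$ of $T'$ *cross* if each side of $e$ meets each side of $f$. Following Scott [Sco], let $i(T,T')$ be the number of $G$-orbits of crossing pairs. Equivalently, it is the number of $G_e$-orbits of edges of $T'$ crossing a given $e$. For primitive tori, edges that cross in our sense give crossing lifts by the criterion of [Seo, §4.3]. So our $I$ is at most Seo's, and our $M$ equals his.

The number $i(T,T')$ is finite, by the following standard argument. Fix a Cayley graph $Y$ of $G$ and a base vertex $o$ in each tree. An edge $e$ partitions $G$ according to which half contains $go$. The edges of $Y$ joining the two parts form finitely many $G_e$-orbits. Enlarge them, equivariantly in $e$, to a connected $G_e$-cocompact subgraph $Y_e$.

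If $Y_e\cap Y_f=\emptyset$, then $Y_f$ lies in one part for $e$ and $Y_e$ lies in one part for $f$. The intersection of the two other parts has no boundary edge in $Y$, so it is empty. By $(*)$, $e$ and $f$ do not cross. Finally, $Y_e$ meets only finitely many $G_e$-orbits of the graphs $Y_f$.

**Lemma 2.1.**

(a) *The axes in $R$ of non-commuting hyperbolic elements $x,z$ share at most $\ell_R(x)+\ell_R(z)+1$ edges.*

(b) *Let $U$ be a side of an edge, and let $f$ be an edge of any splitting. If $U$ meets $G_f$, then $U$ meets both sides of $f$.*

(c) *If $z$ generates $G_e$, then every edge on the axis of $z$ in another splitting crosses $e$. In particular $M\le I$.*

*Proof.* (a) Otherwise a commutator of $x^{\pm1}$ and $z^{\pm1}$ fixes two edges.

(b) Let $g\in U\cap G_f$, and let $h$ lie in a given side of $f$. Then $h$ does not commute with $g$. So by (a), in the tree defining $U$, the point $h^+$ is not the repelling end of $g$. The elements $g^jhg^{-j}$ stay in the given side of $f$, and they lie in $U$ for large $j$ by $(*)$.

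(c) The two sides of such an edge contain $z$ and $z^{-1}$ respectively. By (b), each meets both sides of $e$. ∎

### Twists

For each oriented edge $e$ of $T_a$ choose a generator $z_e$ of $G_e$, with $z_{ge}=gz_eg^{-1}$ and $z_{\bar e}=z_e^{-1}$. Given a clique $Q$ and integers $m_a$, put $\zeta_e=z_e^{m_a}$ for each edge $e$ of $T_a$, $a\in Q$. Fix a vertex $v$ of $R_Q$, and let $\omega(y)$ be the product of the $\zeta_e$ along the geodesic from $v$ to $y$. Then

$$\delta_v(g)=\omega(gv)\,g$$

is an automorphism representing the *multitwist* $\prod_{a\in Q}D_a^{m_a}$. For $Q=\{a\}$ this is the definition of $D_a^{m_a}$. The map $y\mapsto\omega(y)y$ is a $\delta_v$-equivariant automorphism of $R_Q$ preserving each orbit of edges; see [CL] or [Seo, §2.2].

If $e$ runs from $v$ to $v'$, these formulas give:

> **(T)** The automorphism $\delta_v$ is the identity on $G_v$ and preserves each side of each edge at $v$. It is conjugation by $\zeta_e$ on $G_{v'}$, and it sends each side $W$ of an edge at $v'$ to $\zeta_eW\zeta_e^{-1}$.

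We let $\operatorname{Out}(G)$ act on splittings so that $\ell_{\psi T}=\ell_T\circ\psi^{-1}$. If $a$ and $b$ are equal or adjacent, then $D_a$ commutes with $D_b$ and fixes $T_b$.

## 3. Towers of splittings

As in [Seo], we follow three consecutive edges through a twist. We track whole sides, and we treat all the twists of a clique at once. The latter is what removes the dependence on $k$.

Let $S,S'$ be transverse splittings. A *marked triple* for $(S,S')$ consists of three consecutive edges $e_-,e,e_+$ of $S$ lying on the axis of a core of $S'$. Its *outer sides* are the sides of $e_-$ and $e_+$ facing away from $e$.

Let $S$ be transverse to both $S''$ and $S'$, and let $p$ be a positive integer. Say that $(S'',S,S')$ has *weight $p$* if the following holds for every marked triple for $(S,S')$. If $z$ generates the stabilizer of the middle edge, then the axis of $z$ in $S''$ contains a segment of $p\,\ell_{S''}(z)$ edges, each separating the two outer sides. This property is invariant under $\operatorname{Out}(G)$.

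Suppose that $T_a$ and $T_b$ are transverse. Fix an oriented edge $e$ of $T_b$, and put $z=z_e$ and $\ell=\ell_{T_a}(z)$. Identify the axis $A$ of $z$ in $T_a$ with $\mathbb R$, so that $z$ acts by $+\ell$. For $g\notin G_e$, let $\pi(g)$ be the projection of $g^+\in T_a\cup\partial T_a$ to $A$. It is defined by Lemma 2.1(a), and

$$\pi(zgz^{-1})=\pi(g)+\ell .$$

The *shadow* of a nonempty set $U\subset G\smallsetminus G_e$ is the smallest connected subcomplex of $A$ containing $\pi(U)$.

**Lemma 3.1.** *Let $Q$ be a clique containing $b$. Let $e'\ne e$ be an edge of $R_Q$ sharing a vertex with $e$, and let $W$ be its side facing away from $e$. Then the shadow of $W$ has at most $I\ell$ edges.*

*Proof.* Let $f$ be an edge of the shadow. Then $W$ meets both sides of $f$ or meets $G_f$. By Lemma 2.1(b), it meets both sides in either case. The other side of $e'$ contains $z$ and $z^{-1}$, which $f$ separates. So $f$ crosses $e'$.

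If the shadow has more than $I\ell$ edges, it contains edges $f,zf,\dots,z^If$. Two of these lie in the same $G_{e'}$-orbit. Hence some element $yz^j$, with $y\in G_{e'}$ and $j\neq0$, fixes an edge of $T_a$. This element is nontrivial because $G_e\cap G_{e'}=1$, so it is hyperbolic in $T_b$ by transversality. But it fixes the common vertex of $e$ and $e'$, a contradiction. ∎

**Proposition 3.2.** *Let $T_a$ and $T_{a'}$ be transverse to $T_b$, where $a=a'$ is allowed. Let $\Delta$ be a multitwist on a clique $Q\ni b$, with exponent $n$ at $b$. Let $\theta=E_1\cdots E_d\,\Delta$, where $d\ge0$ and each $E_i$ is a power of a twist $D_{b_i}$ with $b_i$ adjacent to $b$. Then $(T_a,T_b,\theta T_{a'})$ has weight*

$$|n|-M-2-2(d+1)I,$$

*provided this number is positive.*

*Proof.* Since $\theta T_b=T_b$, the splittings $T_b$ and $\theta T_{a'}$ are transverse. Take a marked triple for this pair and orient its middle edge $e$. We use the notation $z,\ell,A,\pi$ above.

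Represent $\Delta$ by the automorphism $\delta$ based at the initial vertex of $e$ in $R_Q$. Represent $E_i$ by the automorphism $\varepsilon_i$ based at the initial vertex of $e$ in $R_{\{b,b_i\}}$. Each of these induces an automorphism of $T_b$ fixing $e$. So the outer sides of our triple are the sets $\varepsilon_1\cdots\varepsilon_d\,\delta(U_\pm)$, where $U_\pm$ are the outer sides of a marked triple for $(T_b,T_{a'})$ with middle edge $e$. We take $U_-$ to be the one on the initial side of $e$.

There is a core $x$ of $T_{a'}$ with $x^{\pm1}\in U_\pm$. By Lemma 2.1(a),

$$|\pi(x)-\pi(x^{-1})|\le M+\ell+1 .$$

(The left side is $0$ if $x$ is elliptic in $T_a$.)

In $R_Q$ there are edges at the initial and terminal vertices of $e$ whose sides $W_-$ and $W_+$ facing away from $e$ contain $U_-$ and $U_+$. By (T), $\delta(W_-)=W_-$ and $\delta(W_+)=z^nW_+z^{-n}$. By Lemma 3.1, the shadows of $\delta(U_-)$ and $\delta(U_+)$ therefore lie within $I\ell$ of $\pi(x^{-1})$ and $\pi(x)+n\ell$ respectively.

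Now consider $\varepsilon_i$, for which $\zeta_e=1$. In $R_{\{b,b_i\}}$, an element $g\notin G_e$ either fixes an endpoint of $e$, or lies in a side $W$ as in Lemma 3.1. By (T), $\varepsilon_i(g)=g$ in the first case and $\varepsilon_i(g)\in W$ in the second. So for any $U$, the shadow of $\varepsilon_i(U)$ lies within $I\ell$ of the shadow of $U$.

The shadows of the two outer sides of our triple are thus at distance at least

$$|n|\ell-(M+\ell+1)-2(d+1)I\ell\ \ge\ \bigl(|n|-M-2-2(d+1)I\bigr)\ell .$$

Every edge of $A$ between the two shadows separates the outer sides. ∎

A *tower* is a sequence of splittings $S_0,\dots,S_r$, $r\geq 2$, such that $(S_{i-1},S_i,S_{i+1})$ has weight $p_i\ge4$ for $0<i<r$.

**Lemma 3.3.** *In a tower, let $u_i$ be a core of $S_i$.*

(a) *We have $\ell_{S_0}(u_r)\ge2^{r-1}$.*

(b) *For $0<i<j\le r$, the element $u_j$ wraps $p_i-3$ times around $u_i$ in $S_0$.*

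*Proof.* A marked triple in $S_i$ will mean one for $(S_i,S_{i+1})$. Let $\tau$ be such a triple, with $i>0$, and let $z$ generate the stabilizer of its middle edge. Let $J(\tau)$ be the set of edges on the axis of $z$ in $S_{i-1}$ that separate the outer sides of $\tau$.

Any three consecutive edges of $J(\tau)$ form a marked triple in $S_{i-1}$, whose outer sides contain those of $\tau$. There are at least two such triples, since $p_i\ge4$. If $\tau$ lies on the axis of $g$, its outer sides contain $g$ and $g^{-1}$. Then $J(\tau)$ lies on the axis of $g$ in $S_{i-1}$.

(a) Let $\tau\neq\tau^*$ be marked triples on the axis of $g$ in $S_i$. The middle edge $e^*$ of $\tau^*$ has a side contained in an outer side of $\tau$, so no edge of $J(\tau)$ crosses $e^*$. Every edge of $J(\tau^*)$ crosses $e^*$, by Lemma 2.1(c). Hence $J(\tau)\cap J(\tau^*)=\emptyset$.

The assignment $J$ is equivariant. So the number of $\langle g\rangle$-orbits of marked triples on the axis of $g$ at least doubles from $S_i$ to $S_{i-1}$. For $g=u_r$, this number is at least $1$ in $S_{r-1}$ and at most $\ell_{S_0}(u_r)$ in $S_0$.

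(b) The outer sides of any marked triple are separated by some edge of $S_0$. For a triple in $S_0$ take the middle edge, and in general use induction and the containment of outer sides noted above.

Descending from $S_{j-1}$, we find a marked triple $\tau$ on the axis of $u_j$ in $S_i$. Choose the generator $z$ for its middle edge to be conjugate to $u_i$. It does not commute with $u_j$, because $u_j$ is hyperbolic in $S_i$. The set $J(\tau)$ contains marked triples $\tau',z\tau',\dots,z^{p_i-3}\tau'$, which lie on the axes of both $z$ and $u_j$.

Let $f$ be an edge of $S_0$ separating the outer sides of $\tau'$. Then each of $f,zf,\dots,z^{p_i-3}f$ separates $z$ from $z^{-1}$ and $u_j$ from $u_j^{-1}$. So these edges lie on both axes in $S_0$. ∎

## 4. Nested twisting and word length

We use a version of the relative twisting of Clay and Pettet [CP2]. The key point is Lemma 4.2(3), a one-sided substitute for Behrstock's inequality [Beh]. It forces any path in $\operatorname{Out}(G)$ to perform nested twists one after another.

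### Heights

Fix a finite symmetric set $\Sigma\subset\operatorname{Aut}(G)$ lifting the generators of $\operatorname{Out}(G)$. In this section $u$ and $u'$ denote nontrivial elements that are not proper powers. "Uniform" means independent of these elements.

Let $\|u\|$ be the least length of a conjugate of $u$. Choose a line $\alpha_u\colon\mathbb R\to Y$ reading the bi-infinite power of a shortest conjugate, with $u\alpha_u(t)=\alpha_u(t+\|u\|)$. It is a $\|u\|$-local geodesic, and only finitely many conjugacy classes have bounded length. So these lines are uniform quasigeodesics.

Choose nearest vertices $\alpha_u(t(g))$ to the points $g\in G$, with $t(ug)=t(g)+\|u\|$, and put $P_u(g)=t(g)/\|u\|$. We make these choices once in each conjugacy class and translate them. Then

$$P_{wuw^{-1}}(wg)-P_u(g)\ \text{ is independent of } g. \tag{2}$$

Say that $g_2$ is *between* $g_1$ and $g_3$ if it lies within $\rho$ of a geodesic joining them. For a suitable uniform $\rho$, we have the following standard facts about projection to a quasigeodesic in a hyperbolic space.

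- **(i)** If $t\le t'\le t''$, then $\alpha_u(t')$ is between $\alpha_u(t)$ and $\alpha_u(t'')$. The projection of $g$ is between $g$ and any point of $\alpha_u$.
- **(ii)** The function $t(\cdot)$ is coarsely Lipschitz and coarsely monotone along geodesics, with uniform constants.
- **(iii)** If $t(g)+\rho\le t(g')$, then every $\alpha_u(t)$ with $t(g)\le t\le t(g')$ is between $g$ and $g'$.

A *$u$-height* is a function $h\colon G\to\mathbb R$ with $h(ug)=h(g)+1$. Its *backtracking* $\beta(h)$ is the supremum, over all $g_2$ between $g_1$ and $g_3$, of the distance from $h(g_2)$ to the interval with endpoints $h(g_1)$ and $h(g_3)$. Write $\operatorname{osc}=\sup-\inf$.

**Lemma 4.1.** *There are a uniform constant $K_0$, and a uniform constant $K_x$ for each $x\ne1$, such that:*

(a) *Every $u$-height $h$ satisfies $\beta(h)-K_0\le\operatorname{osc}(h-P_u)\le4\beta(h)+2$.*

(b) *For $\sigma\in\Sigma$ we have $\operatorname{osc}(P_{\sigma(u)}\circ\sigma-P_u)\le K_0$.*

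(c) *If $u$ does not commute with $x$, and $w\in G$, then $|P_u(x^jw)-P_u(1)|\le K_x$ for all large $|j|$.*

*Proof.* (a) The first inequality follows from (ii). For the second, put $\beta=\beta(h)$ and let $y$ be the projection of $g$. By (i), $y$ is between $g$ and $u^jy$ for all $j$. Letting $j\to\pm\infty$ gives $|h(y)-h(g)|\le\beta$.

Since $h-P_u$ is $u$-invariant, we may assume $0\le P_u(g)<1$. Then $y$ is between $y_0=\alpha_u(0)$ and $uy_0$, so $-\beta\le h(y)-h(y_0)\le1+\beta$. Thus $|h(g)-P_u(g)-h(y_0)|\le2\beta+1$.

(b) The automorphism $\sigma$ is a quasi-isometry. By the Morse lemma and (ii), the $u$-height $P_{\sigma(u)}\circ\sigma$ has uniformly bounded backtracking. Apply the second inequality of (a).

(c) By (iii), the part of $\alpha_u$ between the projections of $1$ and $x^j$ is shorter than $\rho$, or lies in a neighborhood of $\langle x\rangle$ depending only on $x$. That neighborhood contains finitely many $\langle x\rangle$-orbits of vertices. Distinct vertices of one $\langle u\rangle$-orbit lie in distinct $\langle x\rangle$-orbits, because $\langle u\rangle\cap\langle x\rangle=1$. So $|P_u(x^j)-P_u(1)|$ is bounded in terms of $x$ alone.

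In particular $d(x^j,\alpha_u)\to\infty$. By (iii), $|t(x^jw)-t(x^j)|<\rho$ for large $|j|$. ∎

### Twisting numbers

Let $T$ and $c$ be as in Theorem B, and let $u$ be hyperbolic in $T$. Let $H_u\colon T\to\mathbb R$ be projection to the axis of $u$, scaled so that $H_u(uy)=H_u(y)+1$. For $\phi\in\operatorname{Aut}(G)$, the function $h_{u,\phi}(g)=H_u(\phi(g)o)$ is a $\phi^{-1}(u)$-height. Define

$$\operatorname{tw}_u(\phi)=\operatorname{osc}\bigl(h_{u,\phi}-P_{\phi^{-1}(u)}\bigr).$$

By (2), this is unchanged when $u$ is replaced by a conjugate.

**Lemma 4.2.** *There is a uniform $K_1\ge22$ such that:*

1. $\operatorname{tw}_u(\mathrm{id})\le K_1$.
2. $\operatorname{tw}_u(\phi\sigma)\le\operatorname{tw}_u(\phi)+K_0$ *for* $\sigma\in\Sigma$.
3. *If $u'$ wraps $p\ge2$ times around $u$ and $\operatorname{tw}_{u'}(\phi)>22$, then $\operatorname{tw}_u(\phi)\ge p-K_0$.*
4. *If $\phi(c)$ wraps $p$ times around $u$, then $\operatorname{tw}_u(\phi)\ge p-2K_c$.*

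*Proof.* (1) By Lemma 4.1(a), it suffices to bound the distance from $g_2o$ to $[g_1o,g_3o]$ when $g_2$ lies on a geodesic from $g_1$ to $g_3$. Let $e$ be the first edge of the path from $[g_1o,g_3o]$ to $g_2o$. The geodesic meets $Y_e$ both before and after $g_2$. Since $Y_e$ is quasiconvex, $g_2$ lies within bounded distance of $Y_e$. So $g_2o$ lies within bounded distance of $e$. The bounds are uniform because $T$ has finitely many orbits of edges.

(2) We have $h_{u,\phi\sigma}=h_{u,\phi}\circ\sigma$. Apply Lemma 4.1(b).

(3) Conjugate $u'$ as in the definition of wrapping, and let $B$ be the common segment of the two axes. By Lemma 2.1(a), whose proof also applies to a Cayley tree,

$$2\ell_T(u)\le p\,\ell_T(u)\le\operatorname{length}(B)\le\ell_T(u)+\ell_T(u')+1 .$$

Hence $\ell_T(u)\le\ell_T(u')+1$ and $\operatorname{length}(B)\le4\ell_T(u')$.

By Lemma 4.1(a), $\beta(h_{u',\phi})>5$. So there is $g_2$ between some $g_1$ and $g_3$ such that, with $y_i=\phi(g_i)o$, the intersection $[y_2,y_1]\cap[y_2,y_3]$ contains a segment of the axis of $u'$ longer than $5\ell_T(u')$. That segment contains a $\langle u'\rangle$-translate of $B$. After translating the triple $(g_1,g_2,g_3)$, we may assume that it contains $B$ itself.

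Since $B$ lies on the axis of $u$, this triple shows that $\beta(h_{u,\phi})\ge p$. Apply Lemma 4.1(a) again.

(4) Conjugate $u$ so that it does not commute with $\phi(c)$ and their axes share at least $p\,\ell_T(u)$ edges. For large $j$, the values of $h_{u,\phi}$ at $c^j$ and $c^{-j}$ differ by at least $p$. By Lemma 4.1(c), the values of $P_{\phi^{-1}(u)}$ there differ by at most $2K_c$. ∎

**Proof of Theorem B.** Put $K_2=\max(K_0,2K_c)$ and $K=2(K_0+K_1+K_2)$. Let $L=|\psi|$. Choose $\mathrm{id}=\phi_0,\phi_1,\dots,\phi_L$ with $\phi_{t+1}\in\phi_t\Sigma$ and with $\phi_L$ representing $\psi$.

Put $t_{m+1}=L$. For $i=m,\dots,1$, let $t_i$ be the least $t$ with $\operatorname{tw}_{u_i}(\phi_t)>K_1$. Lemma 4.2(4) for $i=m$, and Lemma 4.2(3) for $i<m$, give inductively

$$\operatorname{tw}_{u_i}(\phi_{t_{i+1}})\ge p_i-K_2>K_1 .$$

So $t_i$ exists and $t_i\le t_{i+1}$. Also $t_i\ge1$, by Lemma 4.2(1). Applying Lemma 4.2(2) from time $t_i-1$ to time $t_{i+1}$ gives

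$$p_i-K_2\le K_1+K_0(t_{i+1}-t_i+1).$$

Since $p_i\ge K$, it follows that $p_i\le2K_0(t_{i+1}-t_i)$. Summing over $i$ gives $\sum p_i\le2K_0L\le K|\psi|$. ∎

We also need the abelian case, which for free groups follows from [Wig].

**Lemma 4.3.** *There is $C$ such that every multitwist $\psi=\prod_{a\in Q}D_a^{m_a}$ satisfies $\sum|m_a|\le C(|\psi|+1)$.*

*Proof.* Let $a\in Q$. Fix an edge $e$ of $T_a$, running from $v$ to $v'$ in $R_Q$, and put $z=z_e$. Let $x$ and $x'$ generate the stabilizers of other edges at $v$ and at $v'$ respectively. Neither commutes with $z$.

Some product of $|\psi|$ elements of $\Sigma$ has the form $g\mapsto w\delta_v(g)w^{-1}$. By (2) and repeated use of Lemma 4.1(b), the function

$$g\mapsto P_z(\delta_v(g)w^{-1})-P_z(g)$$

has oscillation at most $K_0|\psi|$. Take $j$ large. By (T) and Lemma 4.1(c), its value at $x^j$ is within $2K_x$ of $0$, and its value at $x'^{\,j}$ is within $2K_{x'}$ of $m_a$. So $|m_a|\le K_0|\psi|+2K_x+2K_{x'}$. ∎

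## 5. Proof of Theorem A

It suffices to prove the lower bound in (1), since the upper bound is trivial. Indeed, a word with the fewest syllables for an element of $A(\Gamma)$ maps to a reduced product. So (1) makes $\Phi$ a quasi-isometric embedding. Its kernel is then finite, hence trivial, because $A(\Gamma)$ is torsion-free.

Put $N=M+2I+6$, and let $\psi=D_{a_1}^{m_1}\cdots D_{a_q}^{m_q}$ be reduced with all $|m_s|\ge N$. The constants $C_i$ below depend only on the family and the word metric.

### The order on syllables

As in [CLM], partially order the factors, or *syllables*. The order is generated by the relations $s\prec t$ whenever $s<t$ and $T_{a_s},T_{a_t}$ are transverse. Because the product is reduced, syllables with the same index form a chain. So incomparable syllables have distinct, adjacent indices. Write $s\lessdot t$ if $s\prec t$ with nothing in between. In that case $T_{a_s}$ and $T_{a_t}$ are transverse.

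For a set $X$ of syllables, let $\psi_X$ be their product in the original order. If $X\subset X'$ are downward closed, then $\psi_{X'}=\psi_X\psi_{X'\smallsetminus X}$. Define

$$S(s)=\psi_XT_{a_s},$$

where $X$ is any downward closed set containing all $t\prec s$ and no $t\succ s$. The choice does not matter, because $s$ and the syllables incomparable with $s$ fix $T_{a_s}$. In particular, $S(s)=T_{a_s}$ if $s$ is minimal, and $S(s)=\psi T_{a_s}$ if $s$ is maximal.

**Lemma 5.1.** *Let $s''\lessdot s\lessdot s'$, and let $Z=\{t: s''\prec t\prec s'\}$. Then $(S(s''),S(s),S(s'))$ has weight $|m_s|-M-2-2|Z|I$, if this is positive. If $Z$ is an antichain, it has weight $4$.*

*Proof.* Let $X=\{t:t\prec s'\}\smallsetminus Z$. This set is downward closed and can be used to compute both $S(s'')$ and $S(s)$. The set $X\cup Z$ computes $S(s')$. So the triple is the image under $\psi_X$ of

$$(T_{a_{s''}},\ T_{a_s},\ \psi_ZT_{a_{s'}}).$$

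Every element of $Z$ other than $s$ is incomparable with $s$. So Proposition 3.2 applies with $Q=\{a_s\}$ and $d=|Z|-1$. If $Z$ is an antichain, then $\psi_Z$ is a multitwist. The proposition then applies with $d=0$, and $|m_s|-M-2-2I\ge4$. ∎

Let $\mathcal H$ be a chain of syllables, possibly empty. Let $s_0\prec\dots\prec s_r$ be a longest chain containing $\mathcal H$. Then $s_0$ is minimal, $s_r$ is maximal, and $s_i\lessdot s_{i+1}$. If $0<i<r$ and $s_i\notin\mathcal H$, the syllables strictly between $s_{i-1}$ and $s_{i+1}$ form an antichain. Otherwise we could replace $s_i$ by two of them. So Lemma 5.1 gives weight $4$ at every such $s_i$.

### Step 1: the number of syllables

Take $\mathcal H=\emptyset$. Each index occurs at most $r+1$ times, so $q\le k(r+1)$. If $r\ge2$, the splittings $S(s_i)$ form a tower from some $T_a$ to some $\psi T_{a'}$. By Lemma 3.3(a),

$$2^{r-1}\le\ell_{T_a}(\psi(c_{a'}))\le C_1^{\,|\psi|+1}.$$

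The second inequality holds because each element of $\Sigma$ is Lipschitz on $G$. Therefore

$$q\le C_2(|\psi|+1). \tag{3}$$

### Step 2: indices with a transverse partner

Suppose that $T_b$ is transverse to some $T_{b^*}$. We claim that

$$\sum_{s:\,a_s=b}|m_s|\le C_3(|\psi|+1). \tag{4}$$

If the first syllable of index $b$ is minimal, multiply $\psi$ on the left by $D_{b^*}^N$. If the last one is maximal, multiply on the right by $D_{b^*}^N$. The product stays reduced, and $|\psi|$ changes by a bounded amount. So we may assume that none of the syllables $t_1\prec t_2\prec\cdots$ of index $b$ is minimal or maximal.

Let $\nu_i$ be the number of syllables $t$ with $t_{i-1}\prec t\prec t_{i+1}$, omitting a condition when $t_{i-1}$ or $t_{i+1}$ does not exist. Each syllable is counted at most twice, so $\sum\nu_i\le2q$.

Suppose that $s''\lessdot t_i\lessdot s'$. Then $s''$ and $s'$ are comparable with every $t_j$, because their splittings are transverse to $T_b$. Hence $t_{i-1}\prec s''$ and $s'\prec t_{i+1}$, whenever these exist. So the set $Z$ of Lemma 5.1 has at most $\nu_i$ elements.

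Let $K$ be a constant for Theorem B that works for all pairs $(T_a,c_{a'})$. Put

$$p_i=|m_{t_i}|-M-2-2\nu_iI,\qquad \mathcal H=\{t_i: p_i\ge K+4\}.$$

A longest chain containing $\mathcal H$ gives a tower from some $T_a$ to some $\psi T_{a'}$. Each $t_i\in\mathcal H$ is an interior term, with weight $p_i$.

List cores of the splittings $S(t_i)$, $t_i\in\mathcal H$, in order, and append a representative of $\psi(c_{a'})$. By Lemma 3.3(b), the term following the core of $S(t_i)$ wraps $p_i-3$ times around that core in $T_a$. Theorem B gives

$$\sum_{t_i\in\mathcal H}(p_i-3)\le K|\psi| .$$

Consequently $\sum_i|m_{t_i}|\le K|\psi|+(K+M+6+4I)\,q$. Together with (3), this proves (4).

### Step 3: the remaining indices

The remaining indices are adjacent to all others, so each occurs at most once. Write $\psi=\Delta\psi'$, where $\Delta$ is the multitwist formed by their syllables. Step 2 gives $|\psi'|\le C_4(|\psi|+1)$, and so $|\Delta|\le C_5(|\psi|+1)$. Lemma 4.3 now bounds the sum of the absolute values of the exponents of $\Delta$ by $C_6(|\psi|+1)$. Adding this to (4), summed over $b$, proves (1). ∎

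**Remark 5.2.** The number $I$ enters only through Lemma 3.1. For simple closed curves on a closed orientable hyperbolic surface, that lemma holds with $1$ in place of $I$. Otherwise one geodesic $f$ would cross $e$, $e'$ and $z^{-1}e'$, which are three boundary lines of one convex region. So in this case exponents $M+8$ give both injectivity and undistortion, where $M$ is the largest geometric intersection number. Compare [Run, Corollary 4.3].

## 6. Two twists: proof of Theorem C

We first prove a free group version of Ivanov's intersection inequality [Iva], with a constant independent of the rank. The counting argument adapts Duncan–Howie [DH] and Louder–Wilton [LW]. We use the following theorem of [LW]: *if an immersion of a circle in a finite graph $X_0$ is not a proper power, then it lifts to an embedding in $X_0\times\mathbb R$.*

**Proposition 6.1.** *Let $T$ be a splitting of $F$ with core $c$ and twist $D$. Let $\|\cdot\|$ be cyclically reduced length in any basis. For all $g\in F$ and $n\neq0$,*

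$$\|D^n(g)\|+\|g\|\ge(|n|-2)\,\|c\|\,\ell_T(g).$$

*Proof.* We may assume $q=\ell_T(g)>0$. Let $e_i$, $i\in\mathbb Z$, be the consecutive oriented edges of the axis of $g$, with $e_{i+q}=ge_i$. Put $z_i=z_{e_i}$. Then $D^n(g)$ is represented by

$$g'=z_1^n\cdots z_q^n\,g. \tag{5}$$

Let $H=\langle z_1^n,\dots,z_q^n,g\rangle$.

*Claim: the edges $e_1,\dots,e_q$ lie in distinct $H$-orbits, and $H\cap G_{e_i}=\langle z_i^n\rangle$.*

The elements $z_i,z_{i+1}$ do not commute, so they freely generate a free group. Put $V_i=\langle z_i^n,z_{i+1}^n\rangle$. The stabilizers of $e_i$ and $e_{i+1}$ in $V_i$ are then $\langle z_i^n\rangle$ and $\langle z_{i+1}^n\rangle$, and no element of $V_i$ carries one edge to the other.

Form the circular graph of groups with vertex groups $V_1,\dots,V_q$ and edge groups $\langle z_i^n\rangle$, closed up by conjugation by $g$. Its fundamental group maps onto $H$, and its Bass–Serre tree maps equivariantly to $T$. By the previous paragraph the map of trees is locally injective, hence injective. This proves the claim.

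Let $X_0$ be the rose for the given basis, and let $X$ be its cover corresponding to $H$. Let $\Lambda_0\to X_0$ be the immersed circle representing $c$. Let $\Lambda\to X$ be the disjoint union of the immersed circles representing $z_1^n,\dots,z_q^n$. Each of these covers $\Lambda_0$ with degree $|n|$, so $\Lambda$ has $q|n|\,\|c\|$ edges. By the claim, they are distinct components of the fiber product $X\times_{X_0}\Lambda_0$. Therefore an embedding $\Lambda_0\to X_0\times\mathbb R$ as above pulls back to an embedding $\Lambda\to X\times\mathbb R$.

Call a vertex or open edge of $\Lambda$ *top* if it is the highest one over its image in $X$. An edge incident to a top vertex is top, because $\Lambda\to X$ is an immersion. So the non-top cells form a subgraph $B\subset\Lambda$. The top cells correspond bijectively to the cells of the image $X'$ of $\Lambda$. Since $\chi(\Lambda)=0$,

$$\chi(B)=-\chi(X')\le\operatorname{rank}H-1\le q .$$

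Some edge of $\Lambda_0$ is the highest over its image in $X_0$, and all its lifts to $\Lambda$ are top. So each component of $B$ is a point or an arc with fewer than $\|c\|$ edges, and there are at most $q$ components. Thus at most $q\|c\|$ edges of $\Lambda$ are not top. Symmetrically, at most $q\|c\|$ edges are not lowest.

It follows that at least $(|n|-2)\,q\,\|c\|$ edges of $X$ are covered exactly once by $\Lambda$. By (5), we have $[g']+[g]=[\Lambda]$ in $H_1(X;\mathbb Z/2)$. So each such edge is traversed by the immersed loop representing $g$ or by the one representing $g'$. ∎

**Proof of Theorem C.** Let $c,c'$ be cores of $T,T'$. For every $g$,

$$\lim_{j\to\infty}\frac{\|D'^{\,j}(g)\|}{j\,\|c'\|}=\ell_{T'}(g).$$

This limit is due to Cohen and Lustig [CL]. Here the lower bound follows from Proposition 6.1 and the upper bound from (5).

The function $\|D'^{\,j}(\cdot)\|$ is cyclically reduced length in another basis. Apply Proposition 6.1 in that basis, divide by $j\|c'\|$, and let $j\to\infty$. We obtain

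$$\ell_{T'}(D^m(g))+\ell_{T'}(g)\ge(|m|-2)\,\ell_{T'}(c)\,\ell_T(g).$$

Let $\mathcal X$ be the set of conjugacy classes with $\ell_T>\ell_{T'}$, and let $\mathcal X'$ be the set with $\ell_{T'}>\ell_T$. They are disjoint, and they contain $c'$ and $c$ respectively. If $g\in\mathcal X$ and $|m|\ge4$, then

$$\ell_{T'}(D^m(g))\ge2\ell_T(g)-\ell_{T'}(g)>\ell_T(g)=\ell_T(D^m(g)).$$

So $D^m\mathcal X\subset\mathcal X'$. Symmetrically $D'^{\,m}\mathcal X'\subset\mathcal X$. The ping-pong lemma finishes the proof, as in Hamidi-Tehrani's argument for surfaces [HT]. ∎

## 7. Sharpness

**The threshold must exceed $I$.** We use a standard conjugation example; compare [Run]. On the once-punctured torus, take curves $\alpha,\beta$ meeting once, and let $\gamma=D_\alpha^n(\beta)$ with $n\geq1$. The three dual splittings of $F_2$ are pairwise transverse, and $M=I=n$. The graph $\Gamma$ has no edges, but

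$$D_\gamma^n=D_\alpha^nD_\beta^nD_\alpha^{-n}.$$

So $\Phi$ is not injective when all exponents equal $I$, whereas exponents $3I+6$ always suffice.

**Transversality cannot be dropped.** Let $F$ have basis $u,v,w,s,t$. Define automorphisms, fixing the letters not displayed, by

$$x\colon s\mapsto su,\ \ t\mapsto tu;\qquad y\colon s\mapsto sv;\qquad z\colon t\mapsto tw .$$

Each is a Nielsen transvection in some basis; for $x$, use the basis $u,v,w,s,ts^{-1}$. So they are Dehn twists along splittings with the non-conjugate primitive cores $u,v,w$.

Let $p,q,r$ be nonzero integers. Sending $(g,h)$ to the automorphism $s\mapsto sg,\ t\mapsto th$ embeds $\langle u^p,v^q\rangle\times\langle u^p,w^r\rangle$ in $\operatorname{Out}(F)$. The subgroup $\langle x^p,y^q,z^r\rangle$ consists of the pairs with equal exponent sum in $u$. This is the fiber product of two copies of $F_2$ over $\mathbb Z$, which is not finitely presented [Gru]. So no nonzero powers of these three twists generate a right-angled Artin group.

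**One-sided hyperbolicity is not enough.** Keep $y$ and $z$, and replace $x$ by $v\mapsto vu,\ w\mapsto wu$. The splittings of $y$ and $z$ are compatible, and their cores $v$ and $w$ are both hyperbolic in the splitting of $x$. So $A(\Gamma)=\mathbb Z*\mathbb Z^2$. But $x^pz^rx^{-p}$ is the automorphism $t\mapsto t(wu^p)^r$, which commutes with $y^q$. Hence $\Phi$ is not injective for any choice of exponents.
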